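\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Lyapunov inequality]
{A short proof of the Lyapunov inequality for the Neumann problem at higher eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of
Ca\~nada and Villegas on the best $L^1$ Lyapunov constant for the
Neumann problem at higher eigenvalues. The equation for the Pr\"ufer
angle of a solution is multiplied by one explicit weight and
integrated over the whole interval. This yields at once the optimal
lower bound and the fact that it is never reached, with no subdivision
at the zeros of the solution and no auxiliary minimization problem.
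The same computation gives a nonresonance condition related to
disfocality.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Consider, for a real function $a\in L^1(0,L)$, the Neumann
problem
\begin{equation}\label{N}
u''(x)+a(x)u(x)=0,\quad x\in(0,L),\qquad u'(0)=u'(L)=0.
\end{equation}
A Lyapunov inequality says how large $a$ has to be for (\ref{N}) to
admit a nontrivial solution. The classical one reads
$\int_0^L a^+>4/L$, where $a^+=\max\{a,0\}$, and applies to nonzero
coefficients with nonnegative mean (see \cite{CMV}, which also treats
$L^p$ norms). It concerns the first of the eigenvalues
$\lambda_n=n^2\pi^2/L^2$, $n\geq0$.

At a higher eigenvalue the natural hypothesis is $\lambda_n\prec a$.
Here $c\prec d$ means that $d-c$ is nonnegative a.e.\ and is not the
zero element of $L^1(0,L)$. A criterion going back to Dolph \cite{D}
excludes nontrivial solutions when $\lambda_n\prec a\prec\lambda_{n+1}$.
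Ca\~nada and Villegas \cite[Theorem 2.1]{CV} replaced the pointwise
upper bound by an optimal bound on $\Vert a-\lambda_n\Vert_{L^1(0,L)}$,
and showed that there is no extremal coefficient. Their result is
Theorem \ref{main} below, and our purpose is to simplify its proof.

The argument of \cite{CV}, which is also the method of \cite{CV2} for
other boundary conditions, cuts $[0,L]$ at the zeros of $u$ and $u'$
and estimates the number and the lengths of the pieces by comparison
with mixed eigenvalue problems. Three minimizations follow: of a
quotient in $H^1$ on each piece, of a sum of cotangents over the
lengths, and of the outcome over the number of pieces. Nonattainment
comes from examining the cases of equality.

Related problems have been studied by several methods. Constants of
this type go back to Krein's work on the stability zones of Hill's
equation \cite{K}. Li and Wang \cite{LW} used Pontryagin's maximum
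principle for coefficients confined between two constants. Wei, Meng
and Zhang \cite{WMZ} found the extremal values of each eigenvalue on
$L^1$ balls of potentials, by solving variational problems in $L^p$
and letting $p\to1$ (see the survey \cite{YZ}). Guo and Qi \cite{GQ}
computed the infimum of the $L^1$ norm of a potential with prescribed
$n$-th eigenvalue, for separated boundary conditions.

In the second section we obtain the strict lower bound by integrating
a single pointwise inequality, (\ref{key}) below, and we check
optimality with step potentials. The angle we use is a standard
rescaling of Pr\"ufer's \cite{P}. Dividing an angular velocity by a
function of the angle before integrating is also a known device in
nonresonance theory (see for instance Fabry and Habets \cite{FH}), and
our step potentials concentrate at the same points as the minimizing
sequence of \cite{CV}. What this note contributes is the truncated
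weight (\ref{w}), which makes the subdivision, the three minimizations
and the discussion of equality unnecessary. We know of no earlier
proof of the theorem along these lines.

In the last section, which is not needed for the main theorem, the
same inequality is integrated over a subinterval to recover the $L^1$
disfocality criterion of \cite{CV}.

\section{The Lyapunov constant at higher eigenvalues}

Fix an integer $n\geq1$. With the notation of \cite{CV}, let
$\Lambda_n$ consist of those $a\in L^1(0,L)$ with $\lambda_n\prec a$
for which (\ref{N}) has a solution $u\not\equiv0$, and put
\[
\beta_{1,n}=\inf_{a\in\Lambda_n}\Vert a-\lambda_n\Vert_{L^1(0,L)}.
\]
Solutions are weak solutions in $H^1(0,L)$. Equivalently, $u$ and $u'$
are absolutely continuous on $[0,L]$, the equation holds a.e., and
$u'(0)=u'(L)=0$.

\begin{theorem}[Ca\~nada and Villegas]\label{main}
For every $n\geq1$,
\[
\beta_{1,n}=\frac{2\pi n(n+1)}{L}\cot\frac{\pi n}{2(n+1)},
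\]
and no element of $\Lambda_n$ attains this infimum.
\end{theorem}

\begin{proof}
Set
\[
k=\sqrt{\lambda_n}=\frac{n\pi}{L},\qquad \alpha=\frac{\pi}{2(n+1)}.
\]
The constant in the statement is then $2(n+1)k\tan\alpha$, and
\begin{equation}\label{id}
(n+1)(\pi-2\alpha)=n\pi=kL.
\end{equation}
We need two lemmas. The first contains both the lower bound and the
nonattainment.

\begin{lemma}\label{lower}
Every $a\in\Lambda_n$ satisfies
$\Vert a-\lambda_n\Vert_{L^1(0,L)}>2(n+1)k\tan\alpha$.
\end{lemma}

\begin{proof}
Put $q=a-k^2$, so that $0\prec q$, and let $u$ be a nontrivial
solution of (\ref{N}). By uniqueness for the initial value problem,
$u$ and $u'$ have no common zero. So we may suppose $u(0)>0$ and write
\[
ku=r\cos\theta,\qquad -u'=r\sin\theta,\qquad\theta(0)=0,
\]
with $r>0$ and $\theta$ absolutely continuous. Almost everywhere,
\begin{equation}\label{angle}
\theta'=\frac{k(u'^2-uu'')}{k^2u^2+u'^2}=k+\frac qk\cos^2\theta.
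\end{equation}
Thus $\theta$ is strictly increasing, and $\cos\theta$ vanishes at
only finitely many points of $[0,L]$. As $0\prec q$, integration of
(\ref{angle}) gives $\theta(L)>kL=n\pi$. But $\theta(L)$ is a multiple
of $\pi$, because $u'(L)=0$. Hence
\begin{equation}\label{turns}
\theta(L)\geq(n+1)\pi.
\end{equation}

Now consider the positive, continuous, even and $\pi$-periodic weight
\begin{equation}\label{w}
w(t)=\frac{1}{\max\{\cos^2t,\ \cos^2\alpha\}}.
\end{equation}
It equals $1/\cos^2t$ on $[0,\alpha]$ and $1/\cos^2\alpha$ on
$[\alpha,\pi/2]$, so
\begin{equation}\label{intw}
\int_0^{\pi/2}w(t)\,dt=\tan\alpha+\frac{\pi/2-\alpha}{\cos^2\alpha}.
\end{equation}
Multiply (\ref{angle}) by $w(\theta)$. Since $w(t)\leq1/\cos^2\alpha$
and $w(t)\cos^2t\leq1$, we get
\begin{equation}\label{key}
w(\theta)\,\theta'\leq\frac{k}{\cos^2\alpha}+\frac qk
\qquad\mbox{a.e. in }(0,L).
\end{equation}
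This inequality is strict where $\cos^2\theta>\cos^2\alpha$, in
particular on an interval starting at $x=0$. Using (\ref{id}) and
(\ref{intw}), then (\ref{turns}), and finally (\ref{key}), we find
\begin{align*}
2(n+1)\tan\alpha+\frac{kL}{\cos^2\alpha}
&=\int_0^{(n+1)\pi}w(t)\,dt\ \leq\ \int_0^{\theta(L)}w(t)\,dt\\
&=\int_0^Lw(\theta)\,\theta'\,dx
\ <\ \frac{kL}{\cos^2\alpha}+\frac1k\int_0^Lq\,dx.
\end{align*}
Cancelling $kL/\cos^2\alpha$ proves the lemma.
\end{proof}

The second lemma shows that this bound cannot be improved. Let
$h=\frac{L}{2(n+1)}$, so that $\alpha+kh=\pi/2$.

\begin{lemma}\label{upper}
For each $\varepsilon\in(0,h)$ there is $a\in\Lambda_n$ with
\[
\Vert a-\lambda_n\Vert_{L^1(0,L)}<2(n+1)k\tan(\alpha+k\varepsilon).
\]
\end{lemma}

\begin{proof}
Choose $\mu\in(k,\frac{\pi}{2\varepsilon})$ such that
\begin{equation}\label{match}
\mu\tan(\mu\varepsilon)=k\tan(\alpha+k\varepsilon).
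\end{equation}
This is possible because the left side is smaller than the right side
at $\mu=k$, and tends to $+\infty$ as $\mu$ increases to
$\frac{\pi}{2\varepsilon}$. Define
\[
\begin{array}{lll}
a(x)=\mu^2,\quad&
u(x)=\dfrac{\cos(\mu x)}{\cos(\mu\varepsilon)},\quad&
\mbox{if }0\leq x\leq\varepsilon,\\[3ex]
a(x)=k^2,&
u(x)=\dfrac{\cos(\alpha+kx)}{\cos(\alpha+k\varepsilon)},\quad&
\mbox{if }\varepsilon<x\leq h.
\end{array}
\]
By (\ref{match}), $u\in C^1[0,h]$. Extend both functions evenly to
$[-h,h]$, and then to the real line by $a(x+2h)=a(x)$ and
$u(x+2h)=-u(x)$. Since $u'(0)=u(h)=0$, the extended $u$ is still
$C^1$, and it solves $u''+au=0$ on each interval where $a$ is
constant. Its derivative vanishes at all multiples of $2h$, among them
$0$ and $L$. As $\mu>k$, it follows that $a\in\Lambda_n$. Finally,
\[
\Vert a-\lambda_n\Vert_{L^1(0,L)}<2(n+1)\mu^2\varepsilon
<2(n+1)\mu\tan(\mu\varepsilon),
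\]
and (\ref{match}) gives the assertion.
\end{proof}

Lemma \ref{lower}, together with Lemma \ref{upper} for
$\varepsilon\to0^+$, gives $\beta_{1,n}=2(n+1)k\tan\alpha$. The
infimum is not attained because the inequality in Lemma \ref{lower} is
strict.
\end{proof}

\begin{remark}
The weight is suggested by the limit $\varepsilon\to0^+$ in Lemma
\ref{upper}. There $q$ turns into a sum of point masses. The angle
jumps across the region $\cos^2\theta>\cos^2\alpha$, and runs through
the complementary region with $q=0$. For (\ref{key}) to lose nothing
along such a motion, one needs $w(t)\cos^2t=1$ on the first region and
$w$ equal to its maximum on the second. The continuous function with
these two properties is (\ref{w}).
\end{remark}

\begin{remark}
The proof of Lemma \ref{lower} also applies between eigenvalues and to
coefficients of any sign, which is the setting of \cite{WMZ} and
\cite{GQ}. Let $a\in L^1(0,L)$, let $u$ be a nontrivial solution of
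(\ref{N}) with exactly $m\geq1$ zeros, and take any $k\in(0,m\pi/L)$.
At a zero of $u$ the function $\cot\theta=-ku/u'$ passes from positive
to negative values. So $\theta$ crosses the odd multiples of $\pi/2$
only upwards, and $\theta(L)=m\pi$. Define $\alpha\in(0,\pi/2)$ by
$m(\pi-2\alpha)=kL$. Then (\ref{key}) holds with $q^+$ in place of
$q$, and the same integration gives
\[
\int_0^L(a-k^2)^+\,dx>2mk\cot\frac{kL}{2m}.
\]
For $m=1$, the right side tends to the classical constant $4/L$ as
$k\to0^+$.
\end{remark}

\section{The weighted inequality and disfocality}

Ca\~nada and Villegas also used disfocality to obtain a nonresonance
condition in which $a-\lambda_n$ is measured separately on $2n+2$
subintervals \cite[Theorem 3.2(1)]{CV}. Since (\ref{intw}) and
(\ref{key}) are valid for every truncation angle in $(0,\pi/2)$, their
condition follows by adapting that angle to the subinterval. The norm
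bounds, which are strict in \cite{CV}, may be allowed to be
equalities. As before, $k=n\pi/L$.

\begin{theorem}\label{local}
Let $a\in L^1(0,L)$ satisfy $\lambda_n\prec a$. Suppose that there are
points $0=y_0<y_1<\dots<y_{2n+2}=L$ such that the lengths
$\ell_i=y_{i+1}-y_i$ satisfy
\begin{equation}\label{hyp}
\ell_i<\frac{L}{2n},\qquad
\Vert a-\lambda_n\Vert_{L^1(y_i,y_{i+1})}\leq k\cot(k\ell_i),
\qquad 0\leq i\leq2n+1.
\end{equation}
Then $u\equiv0$ is the only solution of {\rm(\ref{N})}.
\end{theorem}

\begin{proof}
Suppose that there is a nontrivial solution, and define $q$ and
$\theta$ as in Lemma \ref{lower}. By (\ref{turns}) there is a least
index $i\in\{0,\dots,2n+1\}$ with $\theta(y_{i+1})\geq(i+1)\pi/2$. For
this index $\theta(y_i)\leq i\pi/2$, so the image of $[y_i,y_{i+1}]$
under $\theta$ contains $I=[i\pi/2,(i+1)\pi/2]$.

Take the weight (\ref{w}) with $\alpha$ replaced by
$\gamma=\pi/2-k\ell_i\in(0,\pi/2)$. One endpoint of $I$ is a multiple
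of $\pi$, so (\ref{key}) is strict on some subinterval of
$[y_i,y_{i+1}]$. By (\ref{intw}) and the symmetries of $w$,
\[
\tan\gamma+\frac{k\ell_i}{\cos^2\gamma}=\int_Iw(t)\,dt
\leq\int_{y_i}^{y_{i+1}}w(\theta)\,\theta'\,dx
<\frac{k\ell_i}{\cos^2\gamma}+\frac1k\int_{y_i}^{y_{i+1}}q\,dx.
\]
Since $\tan\gamma=\cot(k\ell_i)$, this contradicts (\ref{hyp}).
\end{proof}

\end{document}
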